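\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The corank one criterion]{The corank one irreducibility criterion for parabolic induction: real general linear groups and a conjecture of Luo}
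\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a product of arbitrary irreducible representations of real or complex general linear groups is irreducible if and only if the product of any two of the factors is irreducible. We also disprove the conjectural extension of this criterion to $p$-adic reductive groups proposed by Luo.
\end{abstract}

\section{Introduction}

Let $G$ be a reductive group over a local field and let $\tau$ be an irreducible representation of a Levi subgroup $M$. If $\Ind_M^G\tau$ is irreducible, then so is $\Ind_M^H\tau$ for every Levi subgroup $H$ containing $M$ with corank one. We say that the \emph{corank one criterion} holds when the converse is true. For square-integrable $\tau$ this question is answered by the theory of $R$-groups, but little is known for arbitrary $\tau$. This article has two aims:
\begin{enumerate}
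\item To prove the criterion for $\GL_n(\R)$ and $\GL_n(\C)$, with no condition on $\tau$ (see Theorem \ref{thm main}).
\item To disprove the form of the criterion conjectured in \cite{luo19} for $p$-adic groups (see Theorem \ref{thm counter}).
\end{enumerate}

\subsection{Products of Representations of General Linear Groups}

As usual, $\times$ denotes normalized parabolic induction for general linear groups. For these groups the corank one criterion is a statement about pairs of factors.

Over a $p$-adic field the criterion is known. It follows from Hernandez's theorem on simple tensor products \cite{he10}, through the Schur--Weyl duality of \cite{cp96} with quantum affine algebras of type $A$. Gurevich and M\'inguez \cite{gm21} gave a proof within $p$-adic representation theory, under the assumption that $\pi_i\times\pi_i$ is irreducible for all but two of the factors $\pi_i$.

Over $\R$, reductions to pairs are classical for special factors: characters and essentially discrete series (see \cite{sv80}), and Speh representations in suitable position \cite{mw89}. We know of no earlier result for arbitrary irreducible factors. The next example indicates why type $A$ is not the right model in the real case.

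\begin{example}\label{ex d4}
Let $\nu=|\cdot|$ on $\R^\times$. The representations $\nu\times\mathbf 1$ and $\nu\sgn\times\sgn$ of $\GL_2(\R)$ have length two. They have different one-dimensional quotients and contain the same essentially discrete series. The three constituents correspond to the three positions of a line in a plane relative to two complementary lines: it equals the first, equals the second, or differs from both. Three lines in a plane form a representation of a quiver of type $D_4$.
\end{example}

Our first main result is the following.

\begin{theorem}\label{thm main}
Let $K=\R$ or $\C$. For $1\le i\le k$, let $\pi_i$ be an irreducible admissible representation of $\GL_{n_i}(K)$. Then $\pi_1\times\cdots\times\pi_k$ is irreducible if and only if $\pi_i\times\pi_j$ is irreducible for all $i<j$.
\end{theorem}

The factors need not be unitary, and their infinitesimal characters may be singular or non-integral. Together with the $p$-adic case, the theorem gives the corank one criterion for $\GL_n$ over every local field of characteristic zero. Two special cases are worth recording.

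\begin{corollary}
Let $\pi,\pi_1,\ldots,\pi_k$ be irreducible representations of general linear groups over $K$.
\begin{enumerate}
\item If $\pi\times\pi$ is irreducible, then so is every power $\pi\times\cdots\times\pi$.
\item Suppose that $\sigma=\pi_1\times\cdots\times\pi_k$ is irreducible. Then $\pi\times\sigma$ is irreducible if and only if $\pi\times\pi_i$ is irreducible for every $i$.
\end{enumerate}
\end{corollary}

\begin{remark}
The proof identifies composition multiplicities of products for $\GL_n(\R)$ with those of tensor products for quantum affine algebras of type $D$ (Theorem \ref{thm comparison}). It then applies Hernandez's theorem in that type. The deep inputs are quoted: Vogan's Kazhdan--Lusztig theory \cite{vo83} in the form of \cite{abv92}, and the results of \cite{lu90,hl15,he10}.

Comparing quiver orbits with orbits on flag varieties is an old idea. It is due to Zelevinsky \cite{ze85} in type $A$. For type $D$, see Bobi\'nski--Zwara \cite{bz02}, and Kinser--Rajchgot \cite{kr21}, who relate type $D$ quivers to the symmetric varieties $\GL_{p+q}/(\GL_p\times\GL_q)$. The point for us is that the comparison can be made for all ranks at once, compatibly with products, and without losing any irreducible representation.
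\end{remark}

\begin{remark}
Close relations between representations of $\GL_n(\C)$ and of $p$-adic general linear groups are established in \cite{cw,dhxz25}, and the complex case of Theorem \ref{thm main} is natural in the light of those works. The main case here is $K=\R$. The functors of \cite{ct12}, from $\GL_n(\R)$ to Hecke algebras of type $A$, annihilate some irreducible representations, so they do not directly detect the irreducibility of a product. We do not treat $\GL_n(\mathbb H)$.
\end{remark}

\subsection{The Criterion for $p$-adic Reductive Groups}

Let $F$ be a non-archimedean local field of characteristic zero. Outside the general linear groups, the following cases are known.
\begin{enumerate}
\item For principal series, irreducibility is governed by corank one inductions together with an $R$-group, by Muller \cite{mu79} and Kato \cite{ka82}.
\item Luo \cite{luo19} extended this to all supercuspidal $\tau$.
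\item For essentially discrete series of Levi subgroups of split symplectic and odd special orthogonal groups, the corank one criterion was proved by Jantzen \cite{ja96}.
\end{enumerate}

Luo attaches a group $R_\tau$ to the supercuspidal support of an irreducible representation $\tau$. We recall it in Section \ref{sec counter}. He makes the following conjecture.

\begin{conjecture}\cite[Main Conjecture]{luo19}\label{conj luo}
Let $G$ be a connected reductive group over $F$ and let $\tau$ be an irreducible representation of a Levi subgroup $M$, with $R_\tau=1$. Then $\Ind_M^G\tau$ is irreducible if and only if all corank one inductions of $\tau$ are irreducible.
\end{conjecture}

Our second main result shows that the conjecture is false. It remains false if one also assumes that $\tau$ itself has trivial stabilizer in the Weyl group.

\begin{theorem}\label{thm counter}
For every $r\ge2$ there exist a split group $G=\SO_{2n}(F)$, a Levi subgroup $M$ and an irreducible tempered representation $\tau$ of $M$ such that:
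\begin{enumerate}
\item $R_\tau=1$;
\item the stabilizer of $\tau$ in $N_G(M)/M$ is trivial;
\item every corank one induction of $\tau$ is irreducible;
\item $\dim\End_G(\Ind_M^G\tau)=2^{r-1}$.
\end{enumerate}
In particular, $\Ind_M^G\tau$ is reducible, and its length is unbounded as $r$ grows.
\end{theorem}

\begin{remark}
The proof is short. The reducibility comes from the $R$-groups for $\SO_{2n}$ computed by Goldberg \cite{go94}. What we add is a choice of data for which these groups are visible neither from $\tau$ nor from its supercuspidal support. The construction is specific to type $D$, and we do not decide the conjecture for symplectic or odd orthogonal groups.
\end{remark}

\subsection{Organization of the Paper}

Section \ref{sec parameters} describes the geometric parameters of $\GL_n(\R)$ and $\GL_n(\C)$ in terms of linear algebra. Section \ref{sec quivers} collects the results we need on Dynkin quivers and quantum affine algebras. In Section \ref{sec proof} we compare the two settings and prove Theorem \ref{thm main}. Theorem \ref{thm counter} is proved in Section \ref{sec counter}, which is independent of the others.

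\section{Geometric Parameters for $\GL_n(\R)$ and $\GL_n(\C)$}\label{sec parameters}

\subsection{Basic Notations and Conventions}

\begin{itemize}
\item In Sections \ref{sec parameters}--\ref{sec proof}, $K$ is $\R$ or $\C$. Representations of $\GL_n(K)$ are admissible of finite length, and are taken up to infinitesimal equivalence.
\item $\mathcal R$ is the direct sum over $n\ge0$ of their Grothendieck groups. It is a commutative ring under $\times$. A representation is irreducible exactly when its class is the class of an irreducible representation.
\item For an orbit $O$ of an algebraic group, $\IC(O)$ is the intersection complex of $\overline O$ with constant coefficients. We normalize it so that its restriction to $O$ lies in degree zero. With this normalization, intersection complexes are compatible with smooth pull-back.
\item $\chi$ denotes the Euler characteristic.
\end{itemize}

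\subsection{Langlands Classification}

We refer to \cite{kn94} for this material. Let $\Phi$ be the set of isomorphism classes of finite-dimensional continuous semisimple representations of the Weil group $W_K$. Here $W_\C=\C^\times$ and $W_\R=\C^\times\sqcup j\C^\times$.

An irreducible $\phi\in\Phi$ corresponds to a representation $\delta(\phi)$. This is a character of $K^\times$ or, if $K=\R$, possibly an essentially discrete series of $\GL_2(\R)$. For $\phi=\phi_1\oplus\cdots\oplus\phi_k$ with each $\phi_i$ irreducible, the class of the standard module is
\[ S(\phi)=[\delta(\phi_1)\times\cdots\times\delta(\phi_k)]\in\mathcal R. \]
Thus
\begin{equation}\label{eq mult}
S(\phi\oplus\phi')=S(\phi)S(\phi').
\end{equation}
Let $L(\phi)$ be the class of the Langlands quotient. The map $\phi\mapsto L(\phi)$ is a bijection from $\Phi$ onto the irreducible classes in $\mathcal R$.

For $z\in\C^\times$ we can write $\phi(z)=z^\lambda\bar z^\mu$. Here $\lambda$ and $\mu$ are commuting semisimple endomorphisms, and $\lambda-\mu$ has integer eigenvalues. We call the eigenvalues of $\lambda$ and $\mu$ the \emph{exponents} of $\phi$. They give the infinitesimal character of $S(\phi)$. If $K=\R$, then $\lambda$ and $\mu$ are conjugate by $\phi(j)$.

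\subsection{Geometric Parameters}

Let $V$ be a finite-dimensional complex vector space with a decomposition $V=\bigoplus_{c\in\C/\Z}V_c$. By a \emph{filtration} of $V_c$ we mean a family of subspaces $(V_c^a)_{a\in c}$ such that $V_c^{a+1}\subset V_c^a$, with $V_c^a=V_c$ for $\mathrm{Re}\,a\ll0$ and $V_c^a=0$ for $\mathrm{Re}\,a\gg0$.

A semisimple endomorphism $\lambda$ of $V$ defines such data. Namely, $V_c$ is the sum of the eigenspaces with eigenvalue in $c$, and $V_c^a$ is the sum of those with eigenvalue in $a+\Z_{\ge0}$.

Let $\mathfrak n(\lambda)$ be the sum of the eigenspaces of $\mathrm{ad}\,\lambda$ with positive integer eigenvalue. The semisimple endomorphisms defining the same data as $\lambda$ form the set $\Lambda=\lambda+\mathfrak n(\lambda)$. This is the \emph{canonical flat} through $\lambda$ in the sense of \cite[Chapter 6]{abv92}. The element $e(\Lambda)=\exp(2\pi i\lambda)$ acts on $V_c$ by the scalar $e^{2\pi ic}$.

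\begin{definition}\label{def geom}
A \emph{geometric parameter} is a space $V=\bigoplus_cV_c$ together with the following data for each $c$:
\begin{enumerate}
\item if $K=\R$, a filtration of $V_c$ and a decomposition $V_c=V_c^+\oplus V_c^-$;
\item if $K=\C$, two filtrations of $V_c$.
\end{enumerate}
\end{definition}

We check that these are the geometric parameters of \cite[Chapter 6]{abv92}.

\subsubsection{The real case}
A geometric parameter in the sense of \cite{abv92} is a pair $(y,\Lambda)$, where $\Lambda$ is a canonical flat and $y\in\GL(V)$ satisfies $y^2=e(\Lambda)$. Such a $y$ commutes with $e(\Lambda)$, so it preserves each $V_c$.

Fix a representative $a_c$ of each class $c$. Giving $y$ is then the same as giving its eigenspaces $V_c^\pm$ for the eigenvalues $\pm e^{\pi ia_c}$. The parameter $x_\phi$ attached to $\phi\in\Phi$ consists of the flat through $\lambda$ and the element $y=\exp(\pi i\lambda)\phi(j)$.

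\subsubsection{The complex case}
Viewed as a real group, $\GL_n(\C)$ has dual group $\GL(V)\times\GL(V)$, and the Galois action exchanges the two factors. A geometric parameter in the sense of \cite{abv92} is a tuple $(y_1,y_2,\Lambda_1,\Lambda_2)$ with
\[ y_1y_2=e(\Lambda_1),\qquad y_2y_1=e(\Lambda_2). \]
The second copy of $\GL(V)$ acts simply transitively on the choices of $y_2$. Setting $y_2=1$ leaves two flats with $e(\Lambda_1)=e(\Lambda_2)$, taken up to the action of a single $\GL(V)$. This is Definition \ref{def geom}(2). The parameter $x_\phi$ consists of the flats through $\lambda$ and $\mu$.

\medskip
In both cases the formulas for $x_\phi$ show that
\begin{equation}\label{eq additive}
x_{\phi\oplus\phi'}\cong x_\phi\oplus x_{\phi'}.
\end{equation}

\subsection{The Multiplicity Formula}

Fix an infinitesimal character for $\GL_n(K)$. This amounts to fixing the dimensions of the graded pieces of the filtrations. The corresponding geometric parameters on $V=\C^n$ form a smooth variety $X$, on which $\GL(V)$ acts with finitely many orbits.

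Each stabilizer is the group of units of a finite-dimensional algebra, and hence is connected. Therefore all $\GL(V)$-equivariant local systems on orbits are constant. The theorem of Vogan, as formulated by Adams--Barbasch--Vogan, then takes the following form.

\begin{theorem}\cite[Proposition 6.17 and Corollary 1.25]{abv92}\label{thm abv}
The map $\phi\mapsto O_\phi=\GL(V)\cdot x_\phi$ is a bijection from the $n$-dimensional elements of $\Phi$ with the given infinitesimal character onto the orbits on $X$. For each such $\phi$,
\[ S(\phi)=\sum_{\phi'}\chi\big(\IC(O_{\phi'})_{x_\phi}\big)\,L(\phi'), \]
where $\phi'$ runs over the same set.
\end{theorem}

\section{Dynkin Quivers and Quantum Affine Algebras}\label{sec quivers}

\subsection{The Ring $\mathcal A_Q$}

Let $Q$ be a finite disjoint union of Dynkin quivers. For a dimension vector $d$, let $E_d$ be the space of complex representations of $Q$ of dimension $d$. The group $G_d=\prod_v\GL_{d_v}(\C)$ acts on $E_d$ with finitely many orbits.

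Write $O_Y$ for the orbit of a representation $Y$, and set
\[ p(Y,Y')=\chi\big(\IC(O_{Y'})_Y\big). \]
We put $p(Y,Y')=0$ if the dimension vectors differ. Then $p(Y,Y)=1$, and $p(Y,Y')=0$ unless $O_Y\subset\overline{O_{Y'}}$.

\begin{definition}
Let $\mathcal A_Q$ be the ring with $\Z$-basis $\{m_Y\}$, indexed by the isomorphism classes of representations of $Q$, and with product $m_Ym_{Y'}=m_{Y\oplus Y'}$. Define a second basis $\mathcal B_Q=\{b_Y\}$ by the unitriangular system
\begin{equation}\label{eq b}
m_Y=\sum_{Y'}p(Y,Y')\,b_{Y'}.
\end{equation}
\end{definition}

\subsection{Categorification}

Suppose that $Q$ is connected. Let $\mathfrak g$ be the simple Lie algebra with the same Dynkin diagram, and let $N$ be a maximal unipotent subgroup of the corresponding group.

Lusztig \cite[Sections 9 and 10]{lu90} showed that the coefficients of the canonical basis, in the PBW basis adapted to $Q$, are the Poincar\'e polynomials of the stalks of the complexes $\IC(O_{Y'})$. He also showed that these stalks have no odd cohomology. Pass to dual bases and set the quantum parameter equal to $1$. This identifies $\mathcal A_Q\otimes\C$ with $\C[N]$, the $m_Y$ with the monomials in the dual root vectors, and $\mathcal B_Q$ with the dual canonical basis.

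Fix $q\in\C^\times$ that is not a root of unity, and let $U_q(L\mathfrak g)$ be the quantum loop algebra. Hernandez and Leclerc realized the dual canonical basis by simple $U_q(L\mathfrak g)$-modules, using the work of Nakajima \cite{na04}. In our notation, the specialization at $t=1$ of their theorem reads as follows.

\begin{theorem}\cite[Theorems 1.2 and 6.1]{hl15}\label{thm hl}
There is a full subcategory $\mathcal C_Q$ of the category of finite-dimensional $U_q(L\mathfrak g)$-modules, closed under subquotients, extensions and tensor products, with the following property. There is a ring isomorphism from $\mathcal A_Q$ to the Grothendieck ring of $\mathcal C_Q$ that maps $\mathcal B_Q$ onto the set of classes of simple modules.
\end{theorem}

\subsection{Simple Tensor Products}

The next theorem holds for every simple Lie algebra $\mathfrak g$. We need it in types $A$ and $D$.

\begin{theorem}\cite[Theorem 1.1]{he10}\label{thm hernandez}
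Let $S_1,\ldots,S_k$ be simple finite-dimensional $U_q(L\mathfrak g)$-modules. Then $S_1\otimes\cdots\otimes S_k$ is simple if and only if $S_i\otimes S_j$ is simple for all $i<j$.
\end{theorem}

\begin{proposition}\label{prop pairwise}
Let $Q$ be a finite disjoint union of Dynkin quivers, and let $b_1,\ldots,b_k\in\mathcal B_Q$. Then $b_1\cdots b_k\in\mathcal B_Q$ if and only if $b_ib_j\in\mathcal B_Q$ for all $i<j$.
\end{proposition}

\begin{proof}
For connected $Q$ this follows from Theorems \ref{thm hl} and \ref{thm hernandez}.

In general, let $Q_c$ be the connected components of $Q$. Orbits for $Q$ are products of orbits for the $Q_c$, so the numbers $p(Y,Y')$ are multiplicative over the components. Hence $\mathcal A_Q=\bigotimes_c\mathcal A_{Q_c}$, and $\mathcal B_Q$ is the tensor product of the bases $\mathcal B_{Q_c}$.

Write $b_i=\bigotimes_cb_{i,c}$, and let $J\subset\{1,\ldots,k\}$. By Theorem \ref{thm hl}, each product $\prod_{i\in J}b_{i,c}$ is a non-zero combination of elements of $\mathcal B_{Q_c}$ with non-negative integer coefficients. Therefore $\prod_{i\in J}b_i$ lies in $\mathcal B_Q$ if and only if $\prod_{i\in J}b_{i,c}$ lies in $\mathcal B_{Q_c}$ for every $c$. The claim now follows from the connected case.
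\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

\subsection{The Quiver Attached to a Set of Exponents}

Fix a finite set $C\subset\C/\Z$, a representative $a_c$ of each $c\in C$, and an integer $l\ge1$. Put
\[ I=\{a_c+s: c\in C,\ 0\le s\le l\}. \]
Every finite subset of $\C$ is contained in a set of this form. Let $\Phi_I$ be the set of $\phi\in\Phi$ whose exponents all lie in $I$. It is closed under direct sums.

Let $Q$ be the disjoint union of quivers $Q_c$, for $c\in C$, defined as follows.
\begin{itemize}
\item If $K=\R$, then $Q_c$ is the quiver of type $D_{l+3}$ with arrows
\[ l\to l-1\to\cdots\to1\to0,\qquad +\to0,\qquad -\to0. \]
\item If $K=\C$, then $Q_c$ is the quiver of type $A_{2l+1}$ given by
\[ l\to\cdots\to1\to0\leftarrow1'\leftarrow\cdots\leftarrow l'. \]
\end{itemize}
For a representation $Y$ of $Q$, we write $Y_{c,v}$ for the space at the vertex $v$ of $Q_c$.

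\begin{definition}
A representation $Y$ of $Q$ is \emph{admissible} if all its arrows are injective and, when $K=\R$, the map $Y_{c,+}\oplus Y_{c,-}\to Y_{c,0}$ is bijective for every $c$.
\end{definition}

The admissible representations form a $G_d$-stable open subset $E_d^\circ$ of $E_d$, possibly empty.

Let $\phi\in\Phi_I$. We attach to the geometric parameter $x_\phi$ an admissible representation $Y(\phi)$ as follows.
\begin{itemize}
\item At the vertex $s$ of $Q_c$ we place $V_c^{a_c+s}$. Note that $V_c^{a_c}=V_c$ and $V_c^{a_c+l+1}=0$.
\item If $K=\R$, we place $V_c^\pm$ at the vertices $\pm$.
\item If $K=\C$, we place the terms of the second filtration at the vertices $s'$.
\end{itemize}
All arrows are inclusions.

\begin{lemma}\label{lem dictionary}
\begin{enumerate}
\item The map $\phi\mapsto Y(\phi)$ is a bijection from $\Phi_I$ onto the isomorphism classes of admissible representations of $Q$. It satisfies $Y(\phi\oplus\phi')\cong Y(\phi)\oplus Y(\phi')$.
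\item For $\phi\in\Phi_I$,
\[ S(\phi)=\sum_{\phi'\in\Phi_I}p\big(Y(\phi),Y(\phi')\big)\,L(\phi'). \]
\item If $Y$ is admissible and $p(Y,Y')\neq0$, then $Y'$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given an admissible $Y$, put $V_c=Y_{c,0}$ and take the images in $V_c$ of the other spaces $Y_{c,v}$. This is a geometric parameter whose filtrations jump only at elements of $I$. On isomorphism classes, this construction is inverse to the one above. The bijection then follows from Theorem \ref{thm abv}, and the compatibility with direct sums follows from \eqref{eq additive}.

(2) Let $d$ be the dimension vector of $Y(\phi)$. Let $X$ be the variety of geometric parameters on $V$ with the infinitesimal character of $\phi$. Every $\phi'$ with this infinitesimal character lies in $\Phi_I$.

Let $X_d\subset X$ be the locus of parameters whose associated representation has dimension vector $d$. If $K=\C$, then $X_d=X$. If $K=\R$, then $X_d$ is obtained by fixing the dimensions of the eigenspaces $V_c^\pm$ of $y$, and these are locally constant on $X$. In both cases $X_d$ is open and closed in $X$. So only those $\phi'$ with $O_{\phi'}\subset X_d$ contribute to the formula of Theorem \ref{thm abv}.

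Now fix the decomposition $V=\bigoplus_cV_c$, with $V_c=\C^{d_{c,0}}$, and put $H=\prod_c\GL(V_c)$. Let $X_d^0\subset X_d$ be the subvariety of parameters with this decomposition. It is a product of partial flag varieties and, if $K=\R$, of the varieties
\[ \GL(V_c)\big/\big(\GL_{d_{c,+}}\times\GL_{d_{c,-}}\big). \]
We have $X_d=\GL(V)\times_HX_d^0$.

Taking images in the spaces $V_c$ defines an $H$-equivariant map $E_d^\circ\to X_d^0$. A point of a fibre is a choice of basis in each of the subspaces attached to the vertices $v\ne0$. The map is therefore a principal bundle under $\prod_c\prod_{v\neq0}\GL_{d_{c,v}}$.

Thus the maps
\[ E_d^\circ\longrightarrow X_d^0\longleftarrow\GL(V)\times X_d^0\longrightarrow X_d \]
are smooth and surjective, and pull-back along them matches $O_{Y(\phi')}$ with $O_{\phi'}$. Intersection complexes are compatible with smooth pull-back, and in particular with restriction from $E_d$ to $E_d^\circ$. Hence
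\[ \chi\big(\IC(O_{\phi'})_{x_\phi}\big)=p\big(Y(\phi),Y(\phi')\big). \]
Theorem \ref{thm abv} now gives (2).

(3) If $p(Y,Y')\ne0$, then $Y\in\overline{O_{Y'}}$. The open set $E_d^\circ$ contains $Y$, so it meets $O_{Y'}$. Since it is $G_d$-stable, it contains $O_{Y'}$.
\end{proof}

\subsection{The Comparison Theorem}

Let $\mathcal R_I\subset\mathcal R$ be the span of the classes $L(\phi)$ with $\phi\in\Phi_I$.

\begin{theorem}\label{thm comparison}
The group $\mathcal R_I$ is a subring of $\mathcal R$. There is an injective ring homomorphism $\theta:\mathcal R_I\to\mathcal A_Q$ such that, for all $\phi\in\Phi_I$,
\[ \theta(S(\phi))=m_{Y(\phi)},\qquad \theta(L(\phi))=b_{Y(\phi)}. \]
\end{theorem}

\begin{proof}
By Lemma \ref{lem dictionary}(1), the rule $L(\phi)\mapsto b_{Y(\phi)}$ defines an injective additive map $\theta$. For $\phi\in\Phi_I$ we have
\[ \theta(S(\phi))=\sum_{Y'\text{ admissible}}p\big(Y(\phi),Y'\big)\,b_{Y'}=\sum_{\text{all }Y'}p\big(Y(\phi),Y'\big)\,b_{Y'}=m_{Y(\phi)}. \]
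The first equality uses parts (1) and (2) of Lemma \ref{lem dictionary}. The second uses part (3), and the third is \eqref{eq b}.

The system in Lemma \ref{lem dictionary}(2) is unitriangular with finite blocks. So the classes $S(\phi)$, for $\phi\in\Phi_I$, also form a basis of $\mathcal R_I$. By \eqref{eq mult} this basis is closed under multiplication, and hence $\mathcal R_I$ is a subring. Finally,
\[ \theta\big(S(\phi)S(\phi')\big)=m_{Y(\phi\oplus\phi')}=m_{Y(\phi)\oplus Y(\phi')}=\theta(S(\phi))\,\theta(S(\phi')). \]
Thus $\theta$ is multiplicative.
\end{proof}

\begin{remark}
Take $K=\R$ and $I=\{0,1\}$, so that $Q$ has type $D_4$. The parameter of the character $\nu^a\sgn^\epsilon$ has $y=(-1)^{a+\epsilon}$.
\begin{itemize}
\item For $\nu\times\mathbf 1$, the line $V^1$ equals $V^-$.
\item For $\nu\sgn\times\sgn$, the line $V^1$ equals $V^+$.
\item For $\nu\times\sgn$, we have $V^+=0$, so the orbit is open and the representation is irreducible.
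\end{itemize}
The first two configurations lie in the closure of the orbit of three distinct lines. This recovers Example \ref{ex d4}.
\end{remark}

\subsection{Proof of Theorem \ref{thm main}}

Write $[\pi_i]=L(\phi_i)$. Choose $I$ containing the exponents of all the $\phi_i$, and put $b_i=\theta([\pi_i])\in\mathcal B_Q$.

Let $J\subset\{1,\ldots,k\}$. The class of the product of the $\pi_i$ with $i\in J$ lies in $\mathcal R_I$, and $\theta$ maps it to $\prod_{i\in J}b_i$. Moreover, $\theta$ sends distinct irreducible classes to distinct elements of the basis $\mathcal B_Q$. So this product of representations is irreducible if and only if $\prod_{i\in J}b_i\in\mathcal B_Q$.

Apply this to $J=\{1,\ldots,k\}$ and to each subset $J=\{i,j\}$. The theorem then follows from Proposition \ref{prop pairwise}. \qed

\section{Proof of Theorem \ref{thm counter}}\label{sec counter}

In this section $F$ is non-archimedean of characteristic zero, and $\nu=|\cdot|_F$. For a Levi subgroup $L$, let $\mathfrak a_L$ be the real Lie algebra of its split center. All induced representations in the proof are unitary, so they do not depend on the choice of a parabolic subgroup.

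\subsection{Preliminaries}

\subsubsection{Luo's group}
We need the definition only when $G$ is split and the supercuspidal support of $\tau$ is a character $\xi$ of a maximal split torus. Let $W_\xi$ be the stabilizer of $\xi$ in the Weyl group, and let $W_\xi^0$ be the subgroup generated by the root reflections lying in $W_\xi$. Then $W_\xi=W_\xi^0\rtimes R_\tau$; see \cite[Sections 2 and 4]{luo19}. So $R_\tau=1$ exactly when $W_\xi$ is generated by root reflections.

\subsubsection{The Knapp--Stein dimension theorem}
The following result is due to Harish-Chandra and Silberger.

\begin{theorem}\cite{si78}\label{thm ks}
Let $H$ be a connected reductive group over $F$, and let $\delta$ be a unitary discrete series representation of a Levi subgroup $L$. Let $W^H(\delta)$ be the stabilizer of $\delta$ in $N_H(L)/L$. Then
\[ \dim\End_H(\Ind_L^H\delta)=[W^H(\delta):W^H_0(\delta)]. \]
Here $W_0^H(\delta)\subset W^H(\delta)$ is generated by the reflections of $\mathfrak a_L$ in those roots whose corank one Plancherel measure vanishes at $\delta$.
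\end{theorem}

In particular, if $W^H(\delta)$ contains no reflection, then the dimension is $|W^H(\delta)|$.

\subsection{The Construction}

Choose distinct odd integers $a_1,\ldots,a_r\ge3$, and put $n=\sum_i(a_i+1)$. Choose unramified unitary characters $\eta_1,\ldots,\eta_r$ of $F^\times$ such that the $2r$ characters $\eta_i^{\pm1}$ are pairwise distinct. In particular, $\eta_i^2\ne1$.

Let $G=\SO_{2n}(F)$ be split. Inside its Siegel Levi subgroup $\GL_n(F)$, consider
\[ L=\prod_{i=1}^r\big(\GL_{a_i}(F)\times\GL_1(F)\big)\ \subset\ M=\prod_{i=1}^r\GL_{a_i+1}(F). \]
Let $\St_a$ be the Steinberg representation of $\GL_a(F)$, and define
\[ \delta=\bigotimes_{i=1}^r(\St_{a_i}\otimes\eta_i),\qquad \tau=\Ind_L^M\delta=\bigotimes_{i=1}^r(\St_{a_i}\times\eta_i). \]
We use coordinates $(u_i,v_i)_{1\le i\le r}$ on $\mathfrak a_L$, where $u_i$ corresponds to $\GL_{a_i}$ and $v_i$ to the adjacent $\GL_1$. We normalize them so that $\mathfrak a_M$ is given by $u_i=v_i$ for all $i$.

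\begin{lemma}\label{lem stabilizer}
The group $W^G(\delta)$ consists of the elements $c_S$, where $S\subset\{1,\ldots,r\}$ has even cardinality. The element $c_S$ negates $u_i$ for $i\in S$ and fixes the other coordinates.
\end{lemma}

\begin{proof}
The Weyl group of $G$ consists of the signed permutations of $n$ coordinates with an even number of sign changes. Suppose that $w$ normalizes $L$. It permutes the components $A_{a_i-1}$ of the root system of $L$, and these have distinct positive ranks. So $w$ preserves each block of size $a_i$, and acts on it by a permutation times a single sign. It acts on the remaining $r$ coordinates by a signed permutation.

A sign $-1$ on a block replaces the representation on that block by its contragredient. Each $\St_{a_i}$ is self-dual, while the characters $\eta_i^{\pm1}$ are pairwise distinct. Hence $w$ fixes $\delta$ if and only if it fixes every $v_i$.

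Let $S$ be the set of blocks carrying the sign $-1$. The total number of sign changes is then $\sum_{i\in S}a_i$. Since each $a_i$ is odd, this number is even exactly when $|S|$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{thm counter}}

\subsubsection{Irreducibility of $\tau$ and property (3)}
Let $H$ be $M$, or a Levi subgroup containing $M$ with corank one. Then $\mathfrak a_H$ has codimension at most one in $\mathfrak a_M$, and every element of $W^H(\delta)$ fixes $\mathfrak a_H$ pointwise.

For non-empty $S$ of even cardinality, the fixed space of $c_S$ meets $\mathfrak a_M$ in codimension $|S|\ge2$. By Lemma \ref{lem stabilizer}, it follows that $W^H(\delta)=1$. By Theorem \ref{thm ks}, the unitary representation $\Ind_M^H\tau=\Ind_L^H\delta$ is irreducible.

The case $H=M$ shows that $\tau$ is irreducible, and it is tempered by construction. The other cases give (3).

\subsubsection{Property (4)}
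By Lemma \ref{lem stabilizer}, the group $W^G(\delta)$ has order $2^{r-1}$ and contains no reflection. Theorem \ref{thm ks} gives
\[ \dim\End_G(\Ind_M^G\tau)=\dim\End_G(\Ind_L^G\delta)=2^{r-1}. \]
The representation is semisimple, so its length is at least $2^{(r-1)/2}$.

\subsubsection{Property (2)}
The blocks of $M$ have distinct sizes, each at least four. As in Lemma \ref{lem stabilizer}, an element of $N_G(M)/M$ is determined by one sign on each block.

The contragredient of $\St_{a_i}\times\eta_i$ is $\St_{a_i}\times\eta_i^{-1}$. These two representations have different central characters, because $\eta_i^2\ne1$. So only the identity fixes $\tau$.

\subsubsection{Property (1)}
The supercuspidal support of $\tau$ is a character $\xi$ of the diagonal torus. Of its $n$ coordinates, $n-r$ are integer powers of $\nu$, and the others are $\eta_1,\ldots,\eta_r$.

The characters $\eta_i^{\pm1}$ are pairwise distinct, and none of them is a real power of $\nu$. So an element of $W_\xi$ fixes each of the last $r$ coordinates, with no sign change. Thus $W_\xi$ is the stabilizer of a real vector in the Weyl group of type $D_{n-r}$. Such a stabilizer is generated by the root reflections it contains. Hence $R_\tau=1$. \qed

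\begin{remark}
The Aubert involution \cite{au95} preserves irreducibility and supercuspidal support, and it commutes up to sign with parabolic induction on Grothendieck groups. Applying it replaces each $\St_{a_i}$ by the trivial representation of $\GL_{a_i}(F)$. This gives non-tempered counterexamples to Conjecture \ref{conj luo}, in which $\tau$ is unramified and unitary.
\end{remark}

\end{document}
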